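\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}

\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lw}{Lw}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
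\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Barnea--Schlank Theorem on Model Structures for Pro-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnea and Schlank proved that a homotopically small pro-admissible weak fibration category $\cC$ induces a model structure on $\Pro(\cC)$, and that $\Ho(\cC)$ embeds fully faithfully in $\Ho(\Pro(\cC))$. We give a short proof of the whole theorem, including the explicit description of the fibrations. Both factorizations come from one recursion, which does not involve the weak equivalences. These are recognized afterwards, by testing against the arrows of $\cC$. The embedding turns out to be formal, and holds for any class of maps in any category. The proof also replaces homotopical smallness by a solution set condition which is necessary as well as sufficient.
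\end{abstract}

\tableofcontents

\section{Introduction: From Weak Fibration Categories to Model Structures}

Many categories have natural weak equivalences and fibrations but too few cofibrations to be model categories in the sense of Quillen. Simplicial sheaves, with the local weak equivalences and the local fibrations, are a typical case. Barnea and Schlank \cite{BS} showed that the missing cofibrations can be found among pro-objects, and used this to express the \'etale homotopy type as a derived functor. Their starting point is the following notion.

\begin{define}\label{d:wfc}
A \emph{weak fibration category} $(\cC,\cW,\cF)$ consists of a category $\cC$ with finite limits and subcategories $\cW$ and $\cF$, each containing every isomorphism, such that:
\begin{enumerate}
\item $\cW$ satisfies two out of three.
\item Both $\cF$ and $\cF\cap\cW$ are stable under base change.
\item Each map of $\cC$ is a map in $\cW$ followed by a map in $\cF$.
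\end{enumerate}
\end{define}

Our purpose is to give a simpler proof of their main result \cite[Theorems 1.8 and 4.18, Proposition 6.1]{BS}. The notation in the statement is recalled in Definition \ref{d:classes}, and the two hypotheses in Definition \ref{d:hyp}.

\begin{thm}[Barnea--Schlank]\label{t:main}
If $(\cC,\cW,\cF)$ is a homotopically small pro-admissible weak fibration category, then $\Pro(\cC)$ has a model structure in which:
\begin{enumerate}
\item The class of weak equivalences is $\bW=\Lw^{\cong}(\cW)$.
\item The class of fibrations is $\bF=\R(\Sp^{\cong}(\cF))$.
\item The class of cofibrations is $\bC={}^{\perp}(\cF\cap\cW)$.
\item $\bF\cap\bW=\R(\Sp^{\cong}(\cF\cap\cW))$ and $\bC\cap\bW={}^{\perp}\cF$.
\end{enumerate}
The inclusion $\cC\to\Pro(\cC)$ preserves weak equivalences and induces a fully faithful functor $\Ho(\cC)\to\Ho(\Pro(\cC))$.
\end{thm}

\begin{rem}
As in \cite{BS}, a \emph{model structure} consists of three subcategories, each containing all objects, that satisfy the two out of three, retract, lifting and factorization axioms. Limits, colimits and functorial factorizations are not part of the definition.
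\end{rem}

The original proof factors a natural transformation level by level, keeping one factor levelwise in $\cW$ and the other one special. The lifting property is then obtained by comparing the index set with several large categories of factorizations, through a theory of pre-cofinal functors. The embedding has a separate proof, using zigzags, path objects and an explicit cofibrant replacement. Three observations make this apparatus unnecessary.

\begin{enumerate}
\item Membership in $\Lw^{\cong}(\cW)$ can be tested against the arrows of $\cC$ (Lemma \ref{l:test}). The test shows at once that every map in ${}^{\perp}\cF$ is a weak equivalence. So the construction of the factorizations can ignore $\cW$.
\item It is then unnecessary to reindex the source $X$ of the map being factored. We only keep a cone from $X$ to the diagram under construction. Each lifting problem is solved at a single index, and there are no levels of $X$ to match (Proposition \ref{p:factor}).
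\item The functor $\Ho(\Pro(\cC))\to\Pro(\Ho(\cC))$ provides an inverse to the map on morphism sets, by a Yoneda argument (Proposition \ref{p:ho}).
\end{enumerate}

Beyond elementary category theory, we quote only the classical fact that an arrow of pro-objects is the same as a pro-object of arrows. We also obtain a little more than Theorem \ref{t:main}. Homotopical smallness enters only through a solution set condition, which is necessary for the model structure to exist (Proposition \ref{p:converse}), and the embedding needs no hypothesis at all.

When $\cC$ is a suitable model category, the model structure is due to Edwards and Hastings \cite{EH} and Isaksen \cite{IsaS}. In the proper case Chorny \cite{Cho} constructed the factorizations by a small object argument for classes of maps, under a condition of solution set type. Our recursion is a pared-down form of the one in \cite[Proposition 3.15]{BS}, and the idea of adjoining a new index above each finite lower set, for each available factorization, is taken from there. It is also related to the fat small object argument of Makkai, Rosick\'y and Vok\v{r}\'inek \cite{MRV}. Lemma \ref{l:test} is an instance of a familiar description of closure under filtered colimits (see \cite{Len} for modules, and compare \cite{RR} for weak equivalences). Blom and Moerdijk \cite{BM} give a short construction of model structures on pro-categories, but for small simplicial categories and under different axioms. Other borrowed arguments are credited where they occur.

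\subsection{Organization of the paper}

Section \ref{s:prelim} fixes notation and proves two lemmas on levelwise and special maps. The factorizations are constructed in Section \ref{s:factor}, and the model axioms are checked in Section \ref{s:model}. Section \ref{s:ho} treats the homotopy category and completes the proof of Theorem \ref{t:main}.

\section{Preliminaries on Levelwise and Special Maps}\label{s:prelim}

In this section we collect what we need about pro-categories. We work with a fixed Grothendieck universe and the axiom of choice. Categories are locally small, except possibly for the localizations in Section \ref{s:ho}.

A pro-object $X=(X_i)_{i\in\cI}$ is a diagram in $\cC$ on a small cofiltered category. We regard $\cC$ as a full subcategory of $\Pro(\cC)$ and write $\pi_i:X\to X_i$ for the projections. For $A\in\cC$ and $U\in\Pro(\cC)$ we have
\[
\Hom(X,A)=\colim_i\Hom(X_i,A),\qquad \Hom(U,X)=\lim_i\Hom(U,X_i).
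\]
By the first formula, every map $X\to A$ factors through some $\pi_i$, and finite limits in $\cC$ remain limits in $\Pro(\cC)$. By the second, a map of pro-objects is invertible as soon as it induces a bijection on $\Hom(-,A)$ for all $A\in\cC$.

We write $\cC^{[1]}$ for the category of arrows of $\cC$, whose morphisms are commutative squares. The following is the one result we quote.

\begin{thm}[{\cite{Mey}; see \cite[Theorem 3.1]{IsaL}}]\label{t:meyer}
For any category $\cC$, the canonical functor $\Pro(\cC^{[1]})\to\Pro(\cC)^{[1]}$ is an equivalence.
\end{thm}

A poset $P$ is viewed as a category with an arrow $p\to q$ when $p\geq q$. It is \emph{cofinite} if each $P_{\leq p}$ is finite. A subset $Q$ is a \emph{lower set} if $P_{\leq q}\subseteq Q$ for all $q\in Q$. Suppose that $\cC$ has finite limits, and let $h:Z\to Y$ be a map in $\cC^P$. For a finite lower set $Q\subseteq P_{\leq p}$ put
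\[
L(Q,p)=Y_p\times_{\lim_QY}\lim\nolimits_QZ .
\]
A map into $L(Q,p)$ is a map into $Y_p$ together with compatible lifts to the $Z_q$, $q\in Q$.

\begin{define}\label{d:classes}
Let $N$ be a class of maps in $\cC$.
\begin{enumerate}
\item $\Lw^{\cong}(N)$ consists of the arrows of $\Pro(\cC)$ isomorphic to a natural transformation with all components in $N$.
\item A natural transformation $h:Z\to Y$ on a cofinite directed set $P$ is a \emph{special $N$-map} if $Z_p\to L(P_{<p},p)$ lies in $N$ for all $p$. The arrows of $\Pro(\cC)$ isomorphic to such a map form the class $\Sp^{\cong}(N)$.
\end{enumerate}
For a class $K$ of maps in $\Pro(\cC)$, we write $\R(K)$ for the class of its retracts. We write ${}^{\perp}K$ and $K^{\perp}$ for the maps of $\Pro(\cC)$ with the left and the right lifting property against $K$, respectively.
\end{define}

\begin{lem}\label{l:test}
Let $N$ be a class of maps in $\cC$. An arrow $f$ of $\Pro(\cC)$ lies in $\Lw^{\cong}(N)$ if and only if every square $f\to e$ with $e\in\cC^{[1]}$ factors as $f\to n\to e$ with $n\in N$. In particular, $\Lw^{\cong}(N)$ is closed under retracts.
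\end{lem}

\begin{proof}
Put $\cE=\cC^{[1]}$. By Theorem \ref{t:meyer} we may treat $f$ as a pro-object $(f_i)$ of $\cE$. Every $f\to e$ factors through some $f_i$, which proves ``only if''.

Conversely, choose for each $i$ a factorization $f\to n_i\to f_i$ with $n_i\in N$. Let $\cK$ be the category of all squares $f\to e$ with $e\in\cE$. It is cofiltered, because $\Hom(f,-)$ is a filtered colimit of representable functors on $\cE$. Let $\cJ\subseteq\cK$ be the small full subcategory on the objects $f\to n_i$. Every object of $\cK$ receives a map from an object of $\cJ$. Hence every finite diagram in $\cK$ has a cone with vertex in $\cJ$. It follows that $\cJ$ is cofiltered and that
\[
\colim_{(f\to n)\in\cJ^{\mathrm{op}}}\Hom(n,e)\longrightarrow\Hom(f,e)
\]
is bijective for each $e\in\cE$: use a cone on one object for surjectivity, and a cone on two maps with the same target for injectivity. So $f$ is isomorphic to the pro-object $\cJ\to\cE$, whose values lie in $N$.

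Finally, the condition in the statement is plainly inherited by retracts of $f$.
\end{proof}

Closure under retracts was proved in a different way by Isaksen \cite{IsaL}. The next lemma is also known \cite[Lemma 2.16 and Corollary 2.20]{BS}, and we include the usual inductions.

\begin{lem}\label{l:special}
Let $\cC$ have finite limits, and let $\cM$ be a subcategory that contains the isomorphisms and is stable under base change. Then
\[
\R(\Sp^{\cong}(\cM))\subseteq({}^{\perp}\cM)^{\perp}\cap\Lw^{\cong}(\cM).
\]
\end{lem}

\begin{proof}
Both classes on the right are closed under retracts, so it suffices to consider a special $\cM$-map $h:Z\to Y$ indexed by $P$.

Given a square from a map $U\to V$ in ${}^{\perp}\cM$ to $h$, we construct compatible maps $V\to Z_p$, under $U$ and over $Y_p$, by induction on the size of $P_{\leq p}$. The maps for $q<p$, together with $V\to Y_p$, define $V\to L(P_{<p},p)$. Lifting against $Z_p\to L(P_{<p},p)$ gives the map for $p$. These maps assemble to the desired lift.

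Now fix $p$. If $r$ is maximal in a lower set $Q\subseteq P_{\leq p}$, then the map $L(Q,p)\to L(Q\setminus\{r\},p)$ is a base change of $Z_r\to L(P_{<r},r)$, so it lies in $\cM$. Removing the elements of $P_{\leq p}$ one at a time, we see that
\[
h_p:Z_p=L(P_{\leq p},p)\longrightarrow L(\emptyset,p)=Y_p
\]
lies in $\cM$.
\end{proof}

\section{Factorization of Maps}\label{s:factor}

In this section we carry out the main construction. Throughout, $\cC$ has finite limits, and $\cM$ is a subcategory that contains the isomorphisms and is stable under base change.

\begin{define}\label{d:solution}
Let $b:X\to B$ be a map with $X\in\Pro(\cC)$ and $B\in\cC$. An \emph{$\cM$-factorization} of $b$ is a factorization $X\to E\to B$ with $E\to B$ in $\cM$. A \emph{solution set} for $b$ is a small set $S$ of $\cM$-factorizations with the following property: for every $\cM$-factorization $X\to E\to B$ there are a member $X\to H\to B$ of $S$ and a map $H\to E$ under $X$ and over $B$. We say that $\cM$ \emph{has solution sets} if every such $b$ has one.
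\end{define}

A solution set is never empty, since $\id_B\in\cM$.

\begin{prop}\label{p:factor}
If $\cM$ has solution sets, then every map $f:X\to Y$ in $\Pro(\cC)$ is a map in ${}^{\perp}\cM$ followed by a map in $\Sp^{\cong}(\cM)$.
\end{prop}

\begin{proof}
Let $\cT$ be the index category of $Y$, and let $f_t:X\to Y_t$ be the components of $f$. We build a cofinite poset $P$, functors $\tau:P\to\cT$ and $Z:P\to\cC$, and compatible factorizations of the maps $f_{\tau(p)}$,
\[
X\xrightarrow{\ g_p\ }Z_p\xrightarrow{\ h_p\ }Y_{\tau(p)}\qquad(p\in P).
\]

\emph{The construction.} Start with $P_0=\emptyset$, and suppose these data are given on $P_n$. For each finite lower set $Q\subseteq P_n$ and each cone $(t\to\tau(q))_{q\in Q}$ in $\cT$, the maps $f_t$ and $g_q$ define
\[
b:X\longrightarrow L=Y_t\times_{\lim_Q\tau^*Y}\lim\nolimits_QZ .
\]
Choose a solution set for $b$. For each of its members $X\to H\to L$, adjoin a new element $p$ whose strict predecessors are exactly the elements of $Q$. Extend $\tau$ by the cone, so that $\tau(p)=t$. Put $Z_p=H$, and let $g_p$ be the given map $X\to H$. The components of $H\to L$ supply $h_p$ and the maps $Z_p\to Z_q$. This extends the data to a small cofinite poset $P_{n+1}$, in which $P_n$ is a lower set. Let $P=\bigcup_nP_n$.

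\emph{The second factor.} A finite subset of $P$ is contained in a finite lower set $Q$ of some $P_n$, and $\tau|_Q$ has a cone because $\cT$ is cofiltered. Thus the subset has an upper bound in $P_{n+1}$, and $P$ is directed. We obtain maps $g:X\to Z$ and $h:Z\to\tau^*Y$ of pro-objects, and $h$ is a special $\cM$-map by construction.

Taking $Q=\emptyset$ shows that $\tau$ is onto on objects. Taking $Q=P_{\leq p}$ shows that every arrow $t\to\tau(p)$ of $\cT$ is the image of an arrow $q\to p$ of $P$. For $A\in\cC$, these two facts give respectively the surjectivity and the injectivity of
\[
\colim_p\Hom(Y_{\tau(p)},A)\longrightarrow\colim_t\Hom(Y_t,A).
\]
Hence the canonical map $Y\to\tau^*Y$ is an isomorphism, and it identifies $f$ with $hg$.

\emph{The first factor.} Consider a square from $g$ to a map $A\to B$ in $\cM$. The map $Z\to B$ factors through some $Z_p$, say with $p\in P_n$. The square then gives an $\cM$-factorization
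\[
X\longrightarrow A\times_BZ_p\longrightarrow Z_p
\]
of $g_p$. But $g_p$ is itself one of the maps $b$ treated in the construction of $P_{n+1}$, namely the one for $Q=P_{\leq p}$ and the cone given by $\id_{\tau(p)}$. So there are $q>p$ and a dotted map making the following diagram commute:
\[
\xymatrix{
X\ar[rr]\ar[d]_{g} & & A\times_BZ_p\ar[r]\ar[d] & A\ar[d]\\
Z\ar[r]_{\pi_q} & Z_q\ar[r]\ar@{..>}[ur] & Z_p\ar[r] & B.
}
\]
The composite $Z\to Z_q\to A\times_BZ_p\to A$ is the required lift.
\end{proof}

\begin{cor}\label{c:wfs}
If $\cM$ has solution sets, then $({}^{\perp}\cM)^{\perp}=\R(\Sp^{\cong}(\cM))$.
\end{cor}

\begin{proof}
One inclusion is part of Lemma \ref{l:special}. For the other, let $f\in({}^{\perp}\cM)^{\perp}$ and write $f=hg$ as in Proposition \ref{p:factor}. A lift of $g$ against $f$ exhibits $f$ as a retract of $h$.
\end{proof}

\section{The Model Structure on $\Pro(\cC)$}\label{s:model}

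In this section $(\cC,\cW,\cF)$ is a weak fibration category. We apply Section \ref{s:factor} with $\cM=\cF$ and with $\cM=\cF\cap\cW$. We first recall the hypotheses of Theorem \ref{t:main}, from \cite[Definitions 3.13, 4.4 and 4.12]{BS}.

\begin{define}\label{d:hyp}\
\begin{enumerate}
\item $\cC$ is \emph{pro-admissible} if $\Lw^{\cong}(\cW)$ satisfies two out of three.
\item Let $\cD\subseteq\cC$ be a full subcategory which is closed under finite limits and is a weak fibration category for the restricted classes. It is \emph{dense} if the following holds for $\cM=\cF$ and for $\cM=\cF\cap\cW$. Given $A\to E\to B$ with $A,B\in\cD$ and $E\to B$ in $\cM$, the map $A\to E$ factors through an object $H\in\cD$ such that the composite $H\to E\to B$ lies in $\cM$.
\item $\cC$ is \emph{homotopically small} if each pro-object takes its values in some essentially small dense $\cD$.
\end{enumerate}
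\end{define}

\begin{lem}\label{l:small}
If $\cC$ is homotopically small, then $\cF$ and $\cF\cap\cW$ have solution sets.
\end{lem}

\begin{proof}
Let $\cM$ be either class, and let $b:X\to B$ be given with $B\in\cC$. Consider the small set of objects consisting of $B$ and all the $X_i$. The products of its finite subsets, with their projections, form a pro-object. Hence some essentially small dense $\cD$ contains $B$ and all the $X_i$. Let $S$ be the set of $\cM$-factorizations of $b$ whose middle object lies in a fixed small skeleton of $\cD$. In any $\cM$-factorization $X\to E\to B$, the first map factors through some $X_i$. Density, applied to $X_i\to E\to B$, gives a member of $S$ mapping to it.
\end{proof}

The next statement is \cite[Proposition 4.17]{BS}. Lemma \ref{l:test} makes its first half immediate. The second half is the argument given there.

\begin{prop}\label{p:acyclic}
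In any weak fibration category,
\[
{}^{\perp}\cF={}^{\perp}(\cF\cap\cW)\cap\Lw^{\cong}(\cW).
\]
\end{prop}

\begin{proof}
Let $f:X\to Y$ be in ${}^{\perp}\cF$. Certainly $f\in{}^{\perp}(\cF\cap\cW)$. Given a square $f\to e$ with $e\in\cC^{[1]}$, write $e=pw$ with $w\in\cW$ and $p\in\cF$. Lifting $f$ against $p$ factors the square as $f\to w\to e$. By Lemma \ref{l:test}, $f\in\Lw^{\cong}(\cW)$.

Conversely, let $f:X\to Y$ belong to the right hand side, and consider a square from $f$ to a map $E\to D$ in $\cF$. By Lemma \ref{l:test} it factors through a map $A\to B$ in $\cW$. Factor $A\to B\times_DE$ as
\[
A\xrightarrow{\ \cW\ }H\xrightarrow{\ \cF\ }B\times_DE .
\]
The composite $H\to B$ is in $\cF$, and it is in $\cW$ by two out of three. Thus $Y\to B$ lifts to a map $Y\to H$ under $X$, and $Y\to H\to E$ solves the original lifting problem.
\end{proof}

\begin{thm}\label{t:model}
Suppose that $\cC$ is pro-admissible and that $\cF$ and $\cF\cap\cW$ have solution sets. Then $\Pro(\cC)$ has a model structure satisfying (1)--(4) of Theorem \ref{t:main}.
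\end{thm}

\begin{proof}
Define $\bW$, $\bF$ and $\bC$ by (1)--(3), and put
\[
\bC'={}^{\perp}\cF,\qquad\bF'=\R(\Sp^{\cong}(\cF\cap\cW)).
\]
By Proposition \ref{p:factor}, every map is a map in $\bC$ followed by one in $\bF'$, and also a map in $\bC'$ followed by one in $\bF$. By Corollary \ref{c:wfs}, $\bF'=\bC^{\perp}$ and $\bF=(\bC')^{\perp}$. Being defined by lifting properties, $\bC$ and $\bF$ contain the identities and are closed under composition and retracts. The class $\bW$ contains the identities, satisfies two out of three by hypothesis, and is closed under retracts by Lemma \ref{l:test}. All the axioms therefore follow from (4), that is, from
\[
\bC'=\bC\cap\bW\qquad\text{and}\qquad\bF'=\bF\cap\bW.
\]

The first equality is Proposition \ref{p:acyclic}. For the second, $\bF'\subseteq\bF$ by definition and $\bF'\subseteq\bW$ by Lemma \ref{l:special}. Conversely, let $f\in\bF\cap\bW$ and write $f=hg$ with $g\in\bC$ and $h\in\bF'$. By two out of three, $g\in\bC\cap\bW=\bC'$. Thus $g$ lifts against $f$, so $f$ is a retract of $h$ and lies in $\bF'$.
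\end{proof}

Together with Lemma \ref{l:small}, this proves the first part of Theorem \ref{t:main}. The following converse is not needed for that theorem. It shows that the hypotheses of Theorem \ref{t:model} cannot be weakened.

\begin{prop}\label{p:converse}
If $\Pro(\cC)$ has a model structure satisfying (1)--(4) of Theorem \ref{t:main}, then $\cC$ is pro-admissible, and $\cF$ and $\cF\cap\cW$ have solution sets.
\end{prop}

\begin{proof}
Pro-admissibility is one of the axioms. Let $\cM$ be either class, and let $b:X\to B$ with $B\in\cC$. Factor $b$ as $g:X\to Z$ in ${}^{\perp}\cM$ followed by $h:Z\to B$ in $\R(\Sp^{\cong}(\cM))$. By Lemma \ref{l:special}, $h$ is isomorphic to a natural transformation with components $h_i:Z_i\to B_i$ in $\cM$. The squares $h\to h_i$ yield a small set of $\cM$-factorizations
\[
X\longrightarrow B\times_{B_i}Z_i\longrightarrow B .
\]
Let $X\to E\xrightarrow{e}B$ be any $\cM$-factorization of $b$. Lifting $g$ against $e$ gives a square $h\to e$ which is the identity on $B$. This square factors through some $h_i$. The resulting composite $B\times_{B_i}Z_i\to Z_i\to E$ is a map under $X$. It is a map over $B$ because $B\to B_i\to B$ is the identity.
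\end{proof}

\begin{rem}
One can also approach Theorem \ref{t:model} through the dual of Chorny's small object argument \cite[Theorem 1.1]{Cho}. This requires infinite limits in $\Pro(\cC)$ and the cosmallness of the objects of $\cC$. Its output is a tower of base changes of products, so a second construction, of the kind in \cite[Theorem 4.11]{MRV}, is needed to identify the fibrations as in Theorem \ref{t:main}(2). Proposition \ref{p:factor} produces a special map directly and uses only finite limits in $\cC$.
\end{rem}

\section{The Homotopy Category}\label{s:ho}

In this section $\cC$ is any category and $\cW$ is any class of maps in it. We put
\[
\Ho(\cC)=\cC[\cW^{-1}],\qquad\Ho(\Pro(\cC))=\Pro(\cC)[\Lw^{\cong}(\cW)^{-1}],
\]
forming these localizations in a larger universe if necessary. The inclusion $\cC\to\Pro(\cC)$ takes $\cW$ into $\Lw^{\cong}(\cW)$, so it induces a functor $\iota:\Ho(\cC)\to\Ho(\Pro(\cC))$.

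\begin{prop}\label{p:ho}
For all $X\in\Pro(\cC)$ and $B\in\cC$, the map
\[
\theta_X:\colim_i\Hom_{\Ho(\cC)}(X_i,B)\longrightarrow\Hom_{\Ho(\Pro(\cC))}(X,B),\qquad[u]\mapsto\iota(u)\circ\pi_i,
\]
is bijective. In particular, $\iota$ is fully faithful.
\end{prop}

\begin{proof}
Applying $\cC\to\Ho(\cC)$ levelwise gives a functor $\Pro(\cC)\to\Pro(\Ho(\cC))$ that inverts $\Lw^{\cong}(\cW)$. It descends to
\[
\gamma:\Ho(\Pro(\cC))\longrightarrow\Pro(\Ho(\cC)),
\]
and $\gamma\iota$ is the inclusion of $\Ho(\cC)$. The source of $\theta_X$ is $\Hom(\gamma X,B)$, so both the source and the target are contravariant functors of $X\in\Ho(\Pro(\cC))$.

The map $\theta$ is natural for each $f:X'\to X$ in $\Pro(\cC)$. Indeed, given $u:X_i\to B$, write $\pi_if=v\pi'_j$ with $v:X'_j\to X_i$ in $\cC$. Then
\[
\theta_{X'}([u]\circ\gamma f)=\theta_{X'}[uv]=\iota(u)\,v\,\pi'_j=\theta_X[u]\circ f .
\]
The morphisms of $\Ho(\Pro(\cC))$ are composites of such maps and inverses of such maps, so $\theta$ is natural for all of them. In particular, for any $a:X\to B$ in $\Ho(\Pro(\cC))$,
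\[
\theta_X(\gamma a)=\theta_X(\id_B\circ\gamma a)=\theta_B(\id_B)\circ a=a .
\]
In the other direction, $\gamma(\theta_X[u])=\gamma\iota(u)\circ\gamma\pi_i=[u]$. Thus $\gamma$ is inverse to $\theta_X$. When $X\in\cC$, the map $\theta_X$ is the one induced by $\iota$.
\end{proof}

Lemma \ref{l:small}, Theorem \ref{t:model} and Proposition \ref{p:ho} together prove Theorem \ref{t:main}.

\begin{rem}
When the model structure exists, the formula in Proposition \ref{p:ho} also follows from the much stronger comparison of $\infty$-categories due to Barnea, Harpaz and Horel \cite{BHH}. We have not seen it stated for an arbitrary pair $(\cC,\cW)$, though an argument this formal may well be folklore.
\end{rem}

\begin{thebibliography}{MRV}

\bibitem[BHH]{BHH} I. Barnea, Y. Harpaz and G. Horel, \emph{Pro-categories in homotopy theory}, Algebr. Geom. Topol. 17 (2017), 567--643.

\bibitem[BS]{BS} I. Barnea and T. M. Schlank, \emph{A projective model structure on pro-simplicial sheaves, and the relative \'etale homotopy type}, Adv. Math. 291 (2016), 784--858; arXiv:1109.5477.

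\bibitem[BM]{BM} T. Blom and I. Moerdijk, \emph{Simplicial model structures on pro-categories}, Algebr. Geom. Topol. 23 (2023); arXiv:2009.07539.

\bibitem[Cho]{Cho} B. Chorny, \emph{A generalization of Quillen's small object argument}, J. Pure Appl. Algebra 204 (2006), 568--583.

\bibitem[EH]{EH} D. A. Edwards and H. M. Hastings, \emph{\v{C}ech and Steenrod homotopy theories with applications to geometric topology}, Lecture Notes in Math. 542, Springer, 1976.

\bibitem[Is1]{IsaL} D. C. Isaksen, \emph{Calculating limits and colimits in pro-categories}, Fund. Math. 175 (2002), 175--194.

\bibitem[Is2]{IsaS} D. C. Isaksen, \emph{Strict model structures for pro-categories}, in: Categorical decomposition techniques in algebraic topology, Progr. Math. 215, Birkh\"auser, 2004, 179--198.

\bibitem[Len]{Len} H. Lenzing, \emph{Homological transfer from finitely presented to infinite modules}, in: Abelian group theory, Lecture Notes in Math. 1006, Springer, 1983, 734--761.

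\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v{r}\'inek, \emph{On a fat small object argument}, Adv. Math. 254 (2014), 49--68.

\bibitem[Mey]{Mey} C. V. Meyer, \emph{Approximation filtrante de diagrammes finis par Pro-$C$}, Ann. Sci. Math. Qu\'ebec 4 (1980), 35--57.

\bibitem[RR]{RR} G. Raptis and J. Rosick\'y, \emph{The accessibility rank of weak equivalences}, Theory Appl. Categ. 30 (2015), 687--703.

\end{thebibliography}

\end{document}
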